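# A short proof of the sharp orthonormal restriction theorem for space curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenin, Denson and Hickman recently proved a Fourier extension estimate for orthonormal systems on non-degenerate curves in $\mathbb R^n$. We give a short, self-contained proof. The same argument yields the whole range of exponents that they conjectured, in every dimension and including the endpoint.

## 1. Introduction

Let $n\ge2$, and let $\gamma:[-1,1]\to\mathbb R^n$ be a $C^n$ curve that is *non-degenerate*:
$$\det\big(\gamma'(t),\dots,\gamma^{(n)}(t)\big)\ne0\qquad(-1\le t\le 1).$$
For a bounded measurable function $\alpha$ on $[-1,1]$, put
$$\mathcal Eg(x)=\int_{-1}^1e^{2\pi i x\cdot\gamma(t)}g(t)\alpha(t)\,dt,\qquad x\in\mathbb R^n .$$
We consider the inequality
$$\Big\|\sum_{j\in J}\nu_j|\mathcal Eg_j|^2\Big\|_{L^{q/2}(\mathbb R^n)}\le C\,\|\nu\|_{\ell^r(J)},\tag{1}$$
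where $(g_j)_{j\in J}$ is any finite or countable orthonormal system in $L^2(\mathbb R)$ and the $\nu_j$ are complex numbers.

### Previous results

For smooth $\gamma$ and $\alpha$, the following was known.

* For $n=2$, Frank and Sabin [FS] proved (1) for $q\ge6$ and $1\le r\le q/4$.
* For $n\ge3$, Cuenin, Denson and Hickman [CDH1, Theorem 1.1] proved (1) for
$$q>n(n+1),\qquad 1\le r<\frac{2q}{n(n+1)}.\tag{2}$$
They showed that the conditions $q\ge n(n+1)$ and $r\le q/(2n)$ are necessary [CDH1, §7], and conjectured that they are sufficient [CDH1, Conjecture 1.2].
* In [CDH2, Theorem 1.4], the same authors proved (1) for $q>n(n+1)$ and $r\le q/(2n)$ in the special case where the $g_j$ are direction-separated wave packets.

To our knowledge, the proof in [CDH1] is the only previous proof of (1) in the range (2). It dualises to Schatten norms and reduces to an $L^p$-improving estimate for convolution with the squared modulus of the kernel of $\mathcal E\mathcal E^*$. That estimate takes four sections. It requires a recursive decomposition of the kernel around a family of cones, geometric lemmas on plates and their duals, and a high-low argument with induction on scales.

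### What is new

**Theorem.** *Let $n\ge2$. Inequality (1) holds whenever*
$$n(n+1)\le q\le\infty,\qquad 1\le r\le\frac q{2n},$$
*with $C=C_\gamma\|\alpha\|_\infty^2$, where $C_\gamma$ depends only on $n$ and $\gamma$.*

For $n\ge3$ we have $\frac{2q}{n(n+1)}\le\frac q{2n}$. So the Theorem contains [CDH1, Theorem 1.1] at full strength, and it also proves [CDH1, Conjecture 1.2].

The proof uses no Schatten classes, oscillatory integral estimates or multiscale decompositions. Its analytic tools are the inequalities of Bessel and Hölder, Plancherel's theorem, the three lines theorem, and the one-dimensional fractional integration theorem of Hardy and Littlewood [HL]:
$$\big\||\cdot|^{\beta-1}*h\big\|_{L^b(\mathbb R)}\le C_{a,b}\|h\|_{L^a(\mathbb R)},\qquad 1<a<b<\infty,\quad \beta=\tfrac1a-\tfrac1b.\tag{3}$$
For $q>n(n+1)$, and hence in the range (2), Young's convolution inequality can replace (3).

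We follow the classical scheme of Prestini [P] and Christ [C] for a single function. One takes the $n$-th power, changes variables by $t\mapsto\gamma(t_1)+\dots+\gamma(t_n)$, and applies the Hausdorff–Young inequality. It is remarked in [CDH2, §1.3] that this scheme appears to be incompatible with orthonormal systems. Our observation is that it does apply, because tensor products of orthonormal systems are orthonormal and the Hausdorff–Young inequality has a suitable version for such systems (Lemma 1). Lemmas 2 and 3 are classical, and we include their proofs for completeness.

## 2. A Hausdorff–Young inequality for orthonormal systems

The following lemma is related to the Kato–Seiler–Simon inequality [Si, Theorem 4.1] and to the entropic uncertainty principle of Frank and Lieb [FL]. We prove it by Thorin's interpolation argument, with a weight that depends on the system.

**Lemma 1.** *Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\Phi:\Omega\to\mathbb R^n$ be an injective $C^1$ map with $D:=|\det\Phi'|>0$. Put*
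$$Tf(x)=\int_\Omega e^{2\pi ix\cdot\Phi(t)}f(t)\,dt .$$
*Suppose that $f_1,\dots,f_N\in L^2(\Omega)$ satisfy Bessel's inequality:*
$$\sum_k\Big|\int_\Omega f_kh\Big|^2\le\int_\Omega|h|^2\qquad\text{for all }h\in L^2(\Omega).\tag{4}$$
*Then for all $\lambda_1,\dots,\lambda_N>0$ and $1<r<\infty$,*
$$\Big\|\sum_k\lambda_k|Tf_k|^2\Big\|_{L^r(\mathbb R^n)}\le\int_\Omega w,\qquad\text{where}\quad w=\Big(\frac1D\sum_k\lambda_k^r|f_k|^2\Big)^{1/r}.$$

*Proof.* We may assume that $A:=\int_\Omega w$ is finite. Every $f_k$ vanishes where $w=0$, and we read all powers of $w$ as $0$ there.

We may also assume that $w$ takes values in $\{0\}\cup[1/M,M]$ for some $M$. Indeed, multiplying every $f_k$ by the indicator of $\{1/M\le w\le M\}$ preserves (4) and multiplies $w$ by the same indicator. As $M\to\infty$, the truncated functions converge to $f_k$ in $L^1(\Omega)$. Their images under $T$ then converge pointwise, and Fatou's lemma gives the general case.

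For $z\in\mathbb C$, define $F_z:\mathbb R^n\to\mathbb C^N$ by
$$F_z=\Big(\lambda_k^{rz/2}\,T\big(w^{(1-rz)/2}f_k\big)\Big)_{k=1}^N .$$
With $|\cdot|$ denoting the Euclidean norm, $|F_{1/r}|^2=\sum_k\lambda_k|Tf_k|^2$. So we must show that $\|F_{1/r}\|_{2r}\le A^{1/2}$.

If $\operatorname{Re}z=0$, apply (4) with $h=e^{2\pi ix\cdot\Phi}w^{(1-rz)/2}$. Since $|h|^2=w$, this gives
$$|F_z(x)|^2\le A\qquad\text{for every }x.$$

The substitution $\xi=\Phi(t)$ and Plancherel's theorem give $\|Tf\|_2^2=\int_\Omega|f|^2/D$ whenever $f\in L^1(\Omega)$ and the right side is finite. So if $\operatorname{Re}z=1$,
$$\|F_z\|_2^2=\int_\Omega w^{1-r}\,\frac1D\sum_k\lambda_k^r|f_k|^2=\int_\Omega w=A.$$

To interpolate, let $\frac1p=1-\frac1{2r}$, and let $H:\mathbb R^n\to\mathbb C^N$ be a simple function with $\|H\|_p=1$. Put $H_z=|H|^{p(1-z/2)-1}H$, with $H_z=0$ where $H=0$. Then $H_{1/r}=H$. Also, $\|H_z\|_1=1$ when $\operatorname{Re}z=0$, and $\|H_z\|_2=1$ when $\operatorname{Re}z=1$. Using the bilinear dot product, set
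$$\varphi(z)=\int_{\mathbb R^n}F_z\cdot H_z\,dx .$$
By the truncation, $\varphi$ is entire and is bounded on the strip $0\le\operatorname{Re}z\le1$. The two estimates above give $|\varphi|\le A^{1/2}$ on both edges of the strip. By the three lines theorem, $|\int F_{1/r}\cdot H|\le A^{1/2}$. Taking the supremum over $H$ finishes the proof. ∎

## 3. Two facts about the Vandermonde determinant

For an open interval $I\subset[-1,1]$, put
$$\Omega=\{t\in I^n:t_1<\dots<t_n\},\qquad\Phi(t)=\sum_{i=1}^n\gamma(t_i),\qquad V(t)=\prod_{i<j}(t_j-t_i).$$
The next lemma is standard. The injectivity argument is due to Steinig [St]; see also [J, §4].

**Lemma 2.** *There are $c,\delta\in(0,1]$, depending only on $\gamma$, with the following property. If $|I|\le\delta$, then $|\det\Phi'|\ge cV$ on $\Omega$, and $\Phi$ is injective on $\Omega$.*

*Proof.* Newton's interpolation formula, in terms of divided differences, reads
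$$\gamma'(t_k)=\sum_{l\le k}\gamma'[t_1,\dots,t_l]\prod_{i<l}(t_k-t_i).$$
This system is triangular, so
$$\det\Phi'(t)=\det\big(\gamma'(t_1),\dots,\gamma'(t_n)\big)=V(t)\det\big(\gamma'[t_1],\gamma'[t_1,t_2],\dots,\gamma'[t_1,\dots,t_n]\big).$$
By the mean value theorem for divided differences, each coordinate of $\gamma'[t_1,\dots,t_l]$ equals the same coordinate of $\gamma^{(l)}/(l-1)!$ at some point of $I$. By uniform continuity and non-degeneracy, the last determinant has modulus at least some $c>0$ once $\delta$ is small. In particular, $\det\Phi'$ has constant sign on the convex set $\Omega$.

Now let $s\ne t$ be points of $\Omega$. Then
$$\Phi(t)-\Phi(s)=\int_I m(u)\gamma'(u)\,du,\qquad m(u)=\#\{i:s_i\le u\}-\#\{i:t_i\le u\}.$$
Here $m$ is a nonzero, compactly supported, integer-valued step function of total variation at most $2n$. Each maximal interval on which $m>0$, or on which $m<0$, contributes at least $2$ to the variation. Hence there are at most $n$ such intervals.

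Subdividing if necessary, write $\{m\ne0\}$ as a disjoint union of exactly $n$ intervals $I_1,\dots,I_n$ of positive length, listed from left to right, with $m$ of constant sign on each. The vectors $v_l=\int_{I_l}m\gamma'$ satisfy
$$\det(v_1,\dots,v_n)=\int_{I_1\times\dots\times I_n}m(u_1)\cdots m(u_n)\det\Phi'(u)\,du\ne0,$$
because the integrand is nonzero and has constant sign. They are therefore linearly independent, and $\Phi(t)-\Phi(s)=v_1+\dots+v_n\ne0$. ∎

The following is a case of Christ's multilinear fractional integral inequality [C]. We deduce it directly from (3).

**Lemma 3.** *If $|I|\le1$, $\frac{n+1}2\le r<\infty$ and $G\ge0$ is measurable, then*
$$\int_\Omega\frac{G(t_1)\cdots G(t_n)}{V(t)^{1/r}}\,dt\le C_n\|G\|_{L^r(I)}^n .$$

*Proof.* Write $d_k=t_{k+1}-t_k$, and fix $i$. We have $|t_j-t_i|\ge d_j$ for $j<i$, and $|t_j-t_i|\ge d_{j-1}$ for $j>i$. Hence $\prod_{j\ne i}|t_j-t_i|\ge d_1\cdots d_{n-1}$. Multiplying over $i$ gives $V^2\ge(d_1\cdots d_{n-1})^n$, and so
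$$V(t)^{-1/r}\le\prod_{k=1}^{n-1}K(t_{k+1}-t_k),\qquad K(u)=u^{-n/(2r)}\mathbf 1_{(0,1)}(u).$$
Set $G=0$ outside $I$, and define $h_1=G$ and $h_{k+1}=G\cdot(K*h_k)$. Integrating in $t_1,t_2,\dots,t_n$ in turn shows that the integral in the lemma is at most $\|h_n\|_1$.

Let $p_k=(n+1)/k$. Since $K(u)\le|u|^{-n/(n+1)}$, inequality (3) with $\beta=\frac1{n+1}$ gives a constant $B$, depending only on $n$, such that
$$\|K*h\|_{p_k}\le B\|h\|_{p_{k+1}}\qquad(1\le k\le n-1).\tag{5}$$
By Hölder's inequality, for the same $k$,
$$\|h_{k+1}\|_{p_{k+2}}\le\|G\|_{p_2}\|K*h_k\|_{p_k}\le B\|G\|_{p_2}\|h_k\|_{p_{k+1}} .$$
Since $p_{n+1}=1$, iteration yields $\|h_n\|_1\le B^{n-1}\|G\|_{p_2}^n$. Finally, $\|G\|_{p_2}\le\|G\|_r$, because $p_2=\frac{n+1}2\le r$ and $|I|\le1$. ∎

*Remark.* If $r>\frac{n+1}2$, then $K\in L^{(n+1)/n}(\mathbb R)$. In that case (5) follows from Young's inequality, with $B=\|K\|_{(n+1)/n}$ now depending on $r$ as well. This suffices for [CDH1, Theorem 1.1].

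## 4. Proof of the Theorem

**Reductions.** By homogeneity, assume $\|\alpha\|_\infty\le1$. Replacing $\nu_j$ by $|\nu_j|$ and using monotone convergence, assume that $J$ is finite and every $\nu_j>0$.

Bessel's inequality gives $\sum_j|\mathcal Eg_j(x)|^2\le\|\alpha\|_2^2\le2$, which settles the case $q=\infty$. For $q<\infty$, since $\ell^r$ norms decrease as $r$ increases, it suffices to treat
$$r=\frac q{2n}\ge\frac{n+1}2.$$

Split $[-1,1]$ into $L=\lceil2/\delta\rceil$ equal intervals, with $\delta$ as in Lemma 2. By the Cauchy–Schwarz and triangle inequalities, at the cost of a factor $L^2$ we may assume that $\alpha$ vanishes outside an open interval $I$ with $|I|\le\delta$. Let $\Omega$ and $\Phi$ be as in §3, and let $T$ be the corresponding operator from Lemma 1.

**Taking the $n$-th power.** Put $\rho=\sum_j\nu_j|\mathcal Eg_j|^2$. For $\mathbf j=(j_1,\dots,j_n)\in J^n$, define
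$$\lambda_{\mathbf j}=\prod_{i=1}^n\nu_{j_i},\qquad f_{\mathbf j}(t)=\prod_{i=1}^n\alpha(t_i)g_{j_i}(t_i).$$
The products $g_{j_1}(t_1)\cdots g_{j_n}(t_n)$ are orthonormal in $L^2(\mathbb R^n)$. Applying Bessel's inequality for their complex conjugates to the function $\mathbf 1_\Omega(t)h(t)\prod_i\alpha(t_i)$ shows that the $f_{\mathbf j}$ satisfy (4).

Up to a null set, $I^n$ is the disjoint union of the $n!$ images of $\Omega$ under permutations of the coordinates. Since $\sum_i\gamma(t_i)$ is symmetric,
$$\prod_{i=1}^n\mathcal Eg_{j_i}=\sum_{\sigma\in S_n}Tf_{\sigma\mathbf j},\qquad\text{where }\ \sigma\mathbf j=(j_{\sigma(1)},\dots,j_{\sigma(n)}).$$
Each $\sigma$ permutes $J^n$, and $\lambda_{\sigma\mathbf j}=\lambda_{\mathbf j}$. The Cauchy–Schwarz inequality therefore gives
$$\rho^n=\sum_{\mathbf j}\lambda_{\mathbf j}\Big|\sum_\sigma Tf_{\sigma\mathbf j}\Big|^2\le(n!)^2\sum_{\mathbf j}\lambda_{\mathbf j}|Tf_{\mathbf j}|^2.\tag{6}$$

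**Conclusion.** Let $G=\big(\sum_j\nu_j^r|g_j|^2\big)^{1/r}$. Since $\|g_j\|_2=1$ and $|\alpha|\le1$,
$$\|G\|_{L^r(\mathbb R)}=\|\nu\|_{\ell^r},\qquad\Big(\sum_{\mathbf j}\lambda_{\mathbf j}^r|f_{\mathbf j}(t)|^2\Big)^{1/r}\le G(t_1)\cdots G(t_n).$$
Recall that $q/2=nr$. Applying (6), then Lemmas 1 and 2, and finally Lemma 3, we obtain
$$
\begin{aligned}
\|\rho\|_{q/2}^n=\|\rho^n\|_r
&\le(n!)^2\Big\|\sum_{\mathbf j}\lambda_{\mathbf j}|Tf_{\mathbf j}|^2\Big\|_r\\
&\le(n!)^2\int_\Omega\frac{G(t_1)\cdots G(t_n)}{(cV(t))^{1/r}}\,dt\\
&\le(n!)^2c^{-1}C_n\,\|\nu\|_{\ell^r}^n .
\end{aligned}
$$
Taking $n$-th roots gives (1). ∎
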